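\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\def\kk{\Bbbk}
\def\bbC{\mathbb C}
\def\bbZ{\mathbb Z}
\def\bfB{\mathbf B}
\def\bfC{\mathbf C}
\def\bfD{\mathbf D}
\def\bfS{\mathbf S}
\def\bfa{\mathbf a}
\def\frakS{\mathfrak S}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\RInd{\operatorname{RInd}}
\def\Ann{\operatorname{Ann}}
\def\rad{\operatorname{rad}}
\def\ch{\operatorname{ch}}
\def\gr{\operatorname{gr}}
\def\pr{\operatorname{pr}}
\def\Sp{\operatorname{Sp}}

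\title[Radical series for finite general linear groups]
{Radical series of projective modules\\ for finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the radical series of all projective indecomposable modules of $GL_n(q)$ in non-defining characteristic $\ell$, for $\ell$ large compared with $n$. The main tool is a purity property of the Frobenius twist relative to the Koszul grading of the $q$-Schur algebra. We deduce the Loewy lengths of these modules, and we determine which ones are rigid in the unipotent blocks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper computes the radical series of the projective indecomposable modules of $GL_n(q)$, in a characteristic $\ell$ which is prime to $q$ and large compared with $n$. By the work of Dipper and James \cite{DJ}, the composition factors of these modules are controlled by the $q$-Schur algebra. For large $\ell$ they are therefore given by the Leclerc-Thibon polynomials \cite{LT}, \cite{VV}. This theory does not say in which layer a composition factor lies, and it does not give the Loewy length. For symmetric groups, Martin conjectured that the projective indecomposable modules in a block of weight $w$ with abelian defect group all have Loewy length $2w+1$, see \cite{Mar}. We solve the corresponding problem for $GL_n(q)$. In a unipotent block of weight $w$, the Loewy length is $md+2(w-d)+1$. Here $m$ is the exceptional multiplicity of the blocks of weight one, and $d$ is the number of nontrivial cuspidal factors in the cuspidal support of the top. Each layer is given by a closed formula, see Theorem \ref{thm:main}.

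The radical series were known for a few families of blocks. Blocks of weight one are Brauer tree algebras \cite{FS2}. The Rouquier blocks are Morita equivalent to wreath products \cite{Mi}, \cite{Tu}, and so is the principal block if $\ell>n$ divides $q-1$ \cite{Pu}. Blocks of weight two are studied in \cite{ST}. For a general block, Cline-Parshall-Scott \cite{CPS2} and Shalotenko \cite{Sh} compare extensions over the group with extensions over the $q$-Schur algebra, when one of the modules is trivial or lies in the principal series. The derived equivalences of Chuang and Rouquier \cite{CR} relate every block with abelian defect group to its Brauer correspondent, but they do not preserve Loewy lengths. As far as we know, the Loewy length of a general block had not been computed.

The $q$-Schur algebra is Morita equivalent to the quotient of the unipotent blocks by a nilpotent ideal $J$. In characteristic zero it is standard Koszul, by a theorem of Shan, Varagnolo and Vasserot \cite{SVV}. For large $\ell$ this gives the radical series of the projective modules which are killed by $J$, i.e., the case $d=0$. The other projective modules are much longer, and the group algebra is not Koszul.

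We filter a projective module by the powers of $J$. The successive quotients are obtained from projective modules of smaller $q$-Schur algebras by tensoring with Frobenius twists. The difficulty is that the radical series of a filtered module is not determined, in general, by those of the successive quotients. It is determined if these quotients have linear presentations. So the main point is to prove that tensoring with the Frobenius twist of the natural module preserves linearity. This functor is the simplest of the Heisenberg functors of Shan and Vasserot \cite{SV}. We show that its derived adjoint takes simple modules to semisimple complexes, by a parity argument of the kind used in \cite{CPS1}, \cite{JMW}.

Section \ref{sec:prelim} collects some lemmas on radical series and on even complexes. In Section \ref{sec:GL} we recall the relation between $GL_n(q)$ and the $q$-Schur algebra, and we state the main theorem. Section \ref{sec:cusp} deals with the Frobenius twist and with the ideal $J$. The theorem is proved in Section \ref{sec:proof}. In Section \ref{sec:appl} we apply it to rigidity and to the non-unipotent blocks.

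Our lower bound on $\ell$ depends only on $n$, but it is not explicit. The property of $\ell$ which we use is stated in Definition \ref{df:large}. In view of \cite{Wi}, one should not expect it to follow from a small bound.

\section{Preliminaries on radical series and highest weight categories}
\label{sec:prelim}

Let $\kk$ be an algebraically closed field. All algebras and modules are finite dimensional over $\kk$.

\subsection{Linear modules}
Let $A$ be an algebra. For an $A$-module $M$ we set
$$\ch(M)=\sum_{j\geqslant0}v^j\,[\rad^jM/\rad^{j+1}M].$$
It is a polynomial in $v$ with coefficients in the Grothendieck group of $A$. The Loewy length of $M$ is $1+\deg\ch(M)$.

The following is a variant of the notion of weakly Koszul module in \cite{MZ}.

\begin{df}
An $A$-module $M$ is \emph{linear} if the restriction map
$$\Ext^i_A(\rad^jM,L)\to\Ext^i_A(\rad^{j+1}M,L)$$
is zero for all $i,j\geqslant0$ and all simple modules $L$. It is \emph{$1$-linear} if this holds for $i=1$.
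\end{df}

Both properties pass to direct sums and to direct summands.

\begin{lemma}\label{lem:koszul}
If $A$ has a Koszul grading, then any projective $A$-module is linear.
\end{lemma}

\begin{proof}
Let $P$ be projective and generated in degree $0$. We have $\rad^jP=P^{\geqslant j}$. We claim that the $i$-th term of the minimal graded projective resolution of $P^{\geqslant j}$ is generated in degree $i+j$. This is clear for $j=0$. Assume it for $j$. The module $P^{\geqslant j}/P^{\geqslant j+1}$ is semisimple of degree $j$ and $A$ is Koszul. So, by the long exact sequence of Ext's, the $i$-th term for $P^{\geqslant j+1}$ is generated in degrees $i+j$ and $i+j+1$. It vanishes in degrees $\leqslant i+j$ by minimality, which proves the claim. The restriction maps preserve the internal degree, hence they are zero.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $K\subset\rad N$ be a submodule such that $M=N/K$ is $1$-linear. Then $K\cap\rad^{j+1}N=\rad^jK$ for all $j\geqslant0$.
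\end{lemma}

\begin{proof}
Set $K_j=K\cap\rad^jN$. Since $K_1=K$, we must prove that $K_{j+1}=\rad K_j$ for $j\geqslant1$. The inclusion $\supset$ is obvious. For each simple module $L$, the connecting maps give a commutative square
$$\xymatrix{
\Ext^1_A(\rad^jM,L)\ar[r]\ar[d]&\Ext^2_A(\rad^{j-1}M/\rad^jM,L)\ar[d]\\
\Ext^1_A(\rad^jN,L)\ar[r]&\Ext^2_A(\rad^{j-1}N/\rad^jN,L).}$$
The top map is injective because $M$ is $1$-linear. The right map is injective because it is induced by a surjection of semisimple modules. So the left map is injective. The exact sequence $0\to K_j\to\rad^jN\to\rad^jM\to0$ now shows that any morphism $K_j\to L$ extends to $\rad^jN$. Hence it kills $K_{j+1}$. We deduce that $K_{j+1}\subset\rad K_j$.
\end{proof}

\begin{cor}\label{cor:strict}
Let $J\subset A$ be a nilpotent ideal. Let $P$ be a module such that $\gr^iP=J^iP/J^{i+1}P$ is a $1$-linear $A$-module for each $i$. Then $\ch(P)=\sum_iv^i\ch(\gr^iP)$.
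\end{cor}

\begin{proof}
By Lemma \ref{lem:strict} we have $J^{i+1}P\cap\rad^{j+1}(J^iP)=\rad^j(J^{i+1}P)$. An induction on $i$ yields $J^iP\cap\rad^{i+j}P=\rad^j(J^iP)$ for all $i,j\geqslant0$. Thus the radical filtration of $P$ induces on $\gr^iP$ its own radical filtration, shifted by $i$.
\end{proof}

\subsection{Even complexes}
Let $\bfC$ be a highest weight category with a finite poset $\Lambda$. Let $\Delta(\lambda)$, $\nabla(\lambda)$, $L(\lambda)$ be its standard, costandard and simple objects. Any $Z\in\bfD^b(\bfC)$ is an iterated extension of complexes $\Delta(\nu)[s]$ such that $\Hom(Z,\nabla(\nu)[s])\neq0$, and dually, see \cite{CPS1}.

Fix a function $\varepsilon:\Lambda\to\bbZ/2$. A complex $X$ is \emph{even} if
$$\Hom(\Delta(\nu),X[i])=\Hom(X,\nabla(\nu)[i])=0\quad\text{whenever}\quad i\not\equiv\varepsilon(\nu).$$
The next lemma is the algebraic form of the uniqueness of parity sheaves \cite{JMW}.

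\begin{lemma}\label{lem:even}
Assume that $L(\lambda)[\varepsilon(\lambda)]$ is even for each $\lambda$. Then any even complex is a direct sum of shifts of simple objects.
\end{lemma}

\begin{proof}
Let $X\neq0$ be even. Choose $\mu$ maximal such that $L(\mu)$ occurs in some $H^i(X)$. By maximality, morphisms from $\Delta(\mu)$ to shifts of $X$ are the same as morphisms from its projective cover, and dually for $\nabla(\mu)$. So there are morphisms
$$\Delta(\mu)[-i]\xrightarrow{f}X\xrightarrow{g}\nabla(\mu)[-i]$$
with $gf\neq0$. In particular $i\equiv\varepsilon(\mu)$. The cone $Z$ of $\Delta(\mu)\to L(\mu)$ is an iterated extension of complexes $\Delta(\nu)[s]$ with $s\equiv\varepsilon(\nu)-\varepsilon(\mu)$. Hence $\Hom(Z[-i],X[1])=0$, and $f$ factors through $L(\mu)[-i]$. Dually, $g$ factors through $L(\mu)[-i]$. The resulting endomorphism of $L(\mu)[-i]$ is nonzero, so this complex is a direct summand of $X$. A complement is again even, and we conclude by induction on the length of $H^*(X)$.
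\end{proof}

\section{Finite general linear groups and $q$-Schur algebras}
\label{sec:GL}

Fix $n$ and a prime power $q$. Assume that $\kk$ has characteristic $\ell>n$ prime to $q$. Let $e$ be the order of $q$ modulo $\ell$. Until Section \ref{sec:blocks} we assume that $2\leqslant e\leqslant n$. Set
$$m=\bigl((q^e-1)_\ell-1\bigr)/e,$$
where $(\bullet)_\ell$ denotes the $\ell$-part. All degrees $a,b,\dots$ below are at most $n$.

\subsection{Harish-Chandra induction}\label{sec:HC}
Put $G_a=GL_a(q)$. For a composition $\gamma$ of $a$, let $G_\gamma\subset G_a$ be the block diagonal subgroup. Let $u_\gamma\in\kk G_a$ be the averaging idempotent of the block upper unitriangular subgroup. The Harish-Chandra functors $M\mapsto u_\gamma M$ and $N\mapsto\kk G_au_\gamma\otimes_{G_\gamma}N$ are exact and biadjoint. They satisfy the Mackey formula. We write $M\times N$ for the module induced from $M\boxtimes N$.

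By \cite{DD}, \cite{HL}, there is a natural isomorphism $M\times N\simeq N\times M$. Further, if $s$ is the permutation matrix which exchanges two adjacent blocks of the same size, then $u_\gamma su_\gamma$ is invertible in $u_\gamma\kk G_au_\gamma$.

The transposition of matrices defines a contravariant duality on $\kk G_a$-modules. It fixes the simple modules and commutes with $\times$.

\subsection{The Schur category}\label{sec:schur}
Let $B_a$ be the sum of the unipotent blocks of $\kk G_a$. Let $\Theta_a$ be the permutation module on complete flags. It is projective, because $\ell$ does not divide $q(q-1)$. Let $J\subset B_a$ be its annihilator and set $S_a=B_a/J$. Let $\bfS_a\subset\bfB_a$ be the module categories of $S_a$ and $B_a$. For $M\in\bfB_a$ we write $\bar M=M/JM$.

A module lies in $\bfS_a$ if and only if it is a subquotient of a sum of copies of $\Theta_a$. So the categories $\bfS_a$ are preserved by the Harish-Chandra functors and by the duality. The same holds for the categories $\bfB_a$.

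\begin{thm}[\cite{Tak}, \cite{CPS2}, \cite{BDK}]\label{thm:BDK}
The ideal $J$ is nilpotent. The category $\bfS_a$ is equivalent to the category of polynomial modules of degree $a$ over the quantum group $GL_n$ with parameter $q\in\kk$, i.e., to the module category of the $q$-Schur algebra. These equivalences take $\times$ to the tensor product and $\Theta_1$ to the natural module $V$.
\end{thm}

Thus $\bfS_a$ is a highest weight category. We label $\Delta(\lambda)$, $\nabla(\lambda)$, $L(\lambda)$ by their highest weight $\lambda$, which is a partition of $a$. Let $P(\lambda)$ be the projective cover of $L(\lambda)$ in $\bfB_a$. Then $\bar P(\lambda)$ is its projective cover in $\bfS_a$. The blocks of $B_a$ and of $S_a$ are determined by the $e$-cores \cite{FS1}, \cite{Do2}. The \emph{weight} of $\lambda$ is the number of rim $e$-hooks which must be removed to reach its core. Let $\varepsilon(\lambda)\in\bbZ/2$ be the sum of their leg lengths.

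Any partition is uniquely of the form $\lambda=\lambda^\circ+e\lambda^\bullet$ with $\lambda^\circ$ an $e$-restricted partition. We call $|\lambda^\bullet|$ the \emph{depth} of $\lambda$. Let $N^\beta_{\alpha\rho}$ be the Littlewood-Richardson coefficients. We use the following standard facts, see \cite{Do2} for (a), (b) and \cite{DJ}, \cite{BDK} for (c).

\begin{enumerate}
\item[(a)] The indecomposable summands of $\Theta_a$ are the modules $P(\lambda)=\bar P(\lambda)$ with $\lambda$ an $e$-restricted partition of $a$.
\item[(b)] The module $L(e\rho)$ is the Frobenius twist of the irreducible $GL_n$-module of highest weight $\rho$, and $L(\lambda)=L(\lambda^\circ)\times L(e\lambda^\bullet)$. Since $\ell>n$, we have
\begin{equation}\label{eq:steinberg}
L(\lambda^\circ+e\alpha)\times L(e\rho)=\bigoplus_\beta L(\lambda^\circ+e\beta)^{\oplus N^\beta_{\alpha\rho}}.
\end{equation}
\item[(c)] The ordinary irreducible characters in $B_a$ are labelled by the tuples of partitions $(\nu,\alpha^1,\dots,\alpha^m)$ with $|\nu|+e\sum_j|\alpha^j|=a$. Their reductions modulo $\ell$ are the Brauer characters of the modules $\Delta(\nu)\times L(e\alpha^1)\times\dots\times L(e\alpha^m)$.
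\end{enumerate}

\subsection{The Koszul grading}
Let $d_{\nu\lambda}(v)$ be the Leclerc-Thibon polynomial \cite{LT} attached to $e$ and to the conjugates of $\nu$, $\lambda$. Set
$$c_{\lambda\mu}(v)=\sum_\nu d_{\nu\lambda}(v)\,d_{\nu\mu}(v).$$

\begin{thm}\label{thm:koszul}
The basic algebra of the complex $q$-Schur algebra at a primitive $e$-th root of unity $\zeta$ has a Koszul grading for which the standard modules have linear projective resolutions. The graded multiplicity of $L(\lambda)$ in $\Delta(\nu)$ is $d_{\nu\lambda}(v)$, and the graded Cartan numbers are the $c_{\lambda\mu}(v)$.
\end{thm}

The first claim is proved in \cite[sec.~6]{SVV}. For the second one see \cite{SW}, \cite{Mak}, \cite{We}, and \cite{VV} for its ungraded form.

\begin{df}\label{df:large}
We say that $\ell$ is \emph{large} if $m\geqslant2$ and if the conclusions of Theorem \ref{thm:koszul} hold for the $\kk$-algebras $S_a$ with $a\leqslant n$.
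\end{df}

\begin{lemma}\label{lem:large}
There is an integer $\ell_0(n)$, independent of $q$, such that any $\ell\geqslant\ell_0(n)$ is large.
\end{lemma}

\begin{proof}
We have $m\geqslant(\ell-1)/n$. There are finitely many pairs $(e,a)$ to consider. For each of them, the Morita equivalence, the grading, the graded standard modules and the finite linear resolutions of the simple and standard modules are defined and free over a finitely generated $\bbZ[\zeta]$-subalgebra $R$ of $\bbC$. So the conclusions of Theorem \ref{thm:koszul} survive any base change $R\to\kk$. For almost all $\ell$, every homomorphism $\bbZ[\zeta]\to\kk$ extends to $R$. We apply this to $\zeta\mapsto q$.
\end{proof}

From now on we assume that $\ell$ is large.

\begin{lemma}\label{lem:schur}
Let $\lambda$ be a partition of $a$ of weight $w$.

(a) The $S_a$-module $\bar P(\lambda)$ is linear, and $\ch\bar P(\lambda)=\sum_\mu c_{\lambda\mu}(v)[L(\mu)]$.

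(b) The complex $L(\lambda)[\varepsilon(\lambda)]$ is even in $\bfD^b(\bfS_a)$.

(c) We have $\deg c_{\lambda\mu}(v)\leqslant2w$. If $\lambda$ is $e$-restricted then $\deg c_{\lambda\lambda}(v)=2w$.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:koszul}. Next, we have $d_{\nu\lambda}(v)\in v^{\varepsilon(\nu)-\varepsilon(\lambda)}\bbZ[v^{\pm2}]$, see \cite{Tan}. The inverse matrix has the same property. Since $\Delta(\nu)$ has a linear resolution, the entries of the inverse matrix are the polynomials $\sum_i(-v)^i\dim\Ext^i_{S_a}(\Delta(\nu),L(\lambda))$. Together with the duality, this proves (b).

If $\lambda$ is $e$-restricted, then the maximum over $\nu$ of the degree of $d_{\nu\lambda}(v)$ is $w$ by \cite[thm.~7.2]{LLT}. So $\deg c_{\lambda\lambda}(v)=2w$. The module $\bar P(\lambda)=P(\lambda)$ has the simple socle $L(\lambda)$, hence its Loewy length is $2w+1$. For an arbitrary $\lambda$, the module $\bar P(\lambda)$ embeds in a sum of copies of the faithful $S_a$-module $\Theta_a$. So it embeds in a sum of modules $P(\mu)$ with $\mu$ $e$-restricted of weight $w$. This proves (c).
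\end{proof}

\subsection{The main result}
Let $\Sp^\rho$ be the Specht module of the symmetric group $\frakS_r$ attached to a partition $\rho$ of $r\leqslant n$. Let $W$ be a graded vector space with one basis vector in each of the degrees $1,2,\dots,m$. For partitions $\rho,\sigma$ of $r$, we consider the space of coinvariants
$$K_{\rho\sigma}=(W^{\otimes r}\otimes\Sp^\rho\otimes\Sp^\sigma)_{\frakS_r}.$$
Its Poincar\'e polynomial is
$$k_{\rho\sigma}(v)=\sum_\kappa g_{\rho\sigma\kappa}\,s_\kappa(v,v^2,\dots,v^m),$$
where $g_{\rho\sigma\kappa}$ is the Kronecker coefficient and $s_\kappa$ is the Schur function. If $|\rho|\neq|\sigma|$ we set $K_{\rho\sigma}=0$ and $k_{\rho\sigma}=0$.

\begin{thm}\label{thm:main}
Assume that $\ell$ is large, for instance that $\ell\geqslant\ell_0(n)$. Let $\lambda$ be a partition of $n$ of weight $w$ and depth $d$.

(a) For each partition $\mu$ of $n$ we have
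$$\sum_{j\geqslant0}v^j\,\bigl[\rad^jP(\lambda)/\rad^{j+1}P(\lambda):L(\mu)\bigr]
=\sum_{\alpha,\beta,\rho,\sigma}N^{\lambda^\bullet}_{\alpha\rho}\,N^{\mu^\bullet}_{\beta\sigma}\,k_{\rho\sigma}(v)\,c_{\lambda^\circ+e\alpha,\,\mu^\circ+e\beta}(v).$$

(b) The Loewy length of $P(\lambda)$ is $md+2(w-d)+1$.

(c) Any unipotent block of $\kk GL_n(q)$ of weight $w$ has Loewy length $mw+1$.
\end{thm}

\section{The cuspidal module and the Frobenius twist}
\label{sec:cusp}

\subsection{The group $G_e$}\label{sec:Ge}
For $1\leqslant j\leqslant e$, let $L_j$, $\Delta_j$, $\nabla_j$, $P_j$ be the modules attached to the hook $(e-j+1,1^{j-1})$. We abbreviate $C=L_1=L(e)$. This module is cuspidal, and it is the Frobenius twist of $V$.

The principal block of $G_e$ is a Brauer tree algebra \cite{FS2}. The tree is a line with the edges $L_1,\dots,L_e$. The exceptional vertex has multiplicity $m$ and lies at the free end of $L_1$. The other unipotent blocks have defect zero. We have $\bar P_1=\Delta_1$, with composition factors $L_1,L_2$, and $\Delta_e=\nabla_e=L_e$. For $j\geqslant2$, the module $P_j$ lies in $\bfS_e$ and there are exact sequences
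\begin{equation}\label{eq:tree}
0\to\Delta_{j-1}\to P_j\to\Delta_j\to0,\qquad 0\to\nabla_j\to P_j\to\nabla_{j-1}\to0.
\end{equation}

Since $m\geqslant2$, the quiver of the block has a loop at $L_1$, and its product with any other arrow is zero. So the loop defines a central element $z\in B_e$. This element kills all projective indecomposable modules other than $P_1$, and $zP_1=JP_1$ is uniserial with $m$ composition factors, all equal to $C$. Thus $z$ kills $\bfS_e$, we have $J^iP_1=z^iP_1$, and
\begin{equation}\label{eq:P1}
\gr^0P_1=\Delta_1,\qquad\gr^iP_1=C\quad(1\leqslant i\leqslant m),\qquad z^{m+1}=0.
\end{equation}
Let $\Ann(C)$ be the annihilator of $C$ in $\kk G_e$. By \eqref{eq:P1} we have
\begin{equation}\label{eq:ann}
\Ann(C)\,z\subset z^2B_e.
\end{equation}

\begin{lemma}\label{lem:CY}
We have $\RHom_{S_e}(C,S_e)\simeq C^*[2-2e]$ as a complex of right $S_e$-modules, where $C^*$ is the linear dual of $C$.
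\end{lemma}

\begin{proof}
For $\lambda\neq(e)$ the module $\bar P(\lambda)$ is injective and its socle is not $C$. So $\RHom_{S_e}(C,\bar P(\lambda))=0$. The module $\nabla_1$ is the injective hull of $C$ in $\bfS_e$. Using \eqref{eq:tree} we get
$$\RHom_{S_e}(C,\Delta_1)=\RHom_{S_e}(C,L_e)[1-e]=\RHom_{S_e}(C,\nabla_1)[2-2e]=\kk[2-2e].$$
Thus $\RHom_{S_e}(C,S_e)$ is concentrated in degree $2e-2$, and its only composition factor is $C^*$, with multiplicity one.
\end{proof}

\subsection{The functor $F$}
Assume that $a+e\leqslant n$. Let $F:\bfS_a\to\bfS_{a+e}$ be the exact functor $M\mapsto M\times C$. By \eqref{eq:steinberg} it takes semisimple modules to semisimple modules.

\begin{lemma}\label{lem:ribbon}
In $\bfD^b(\bfS_{a+e})$, the module $F\nabla(\mu)$ is an iterated extension of complexes $\nabla(\nu)[-s]$ with $\varepsilon(\nu)\equiv\varepsilon(\mu)+s$. Dually, $F\Delta(\mu)$ is an iterated extension of complexes $\Delta(\nu)[s]$ with $\varepsilon(\nu)\equiv\varepsilon(\mu)+s$.
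\end{lemma}

\begin{proof}
We work with the quantum group $GL_n$. The derived category of polynomial modules is a full subcategory of the derived category of rational modules. For this fact, and for the properties of the derived induction $\RInd$ from the Borel subgroup used below, see \cite{Do1}.

The weights of $C$ are $e\epsilon_1,\dots,e\epsilon_n$, where $(\epsilon_j)$ is the canonical basis of $\bbZ^n$. By Kempf's vanishing theorem and the tensor identity, the module $F\nabla(\mu)$ is an iterated extension of the complexes $\RInd(\mu+e\epsilon_j)$.

Encode a weight $\kappa$ by the sequence $x_i=\kappa_i+n-i$. If $x_i=x_{i+1}$ then $\RInd(\kappa)=0$. If $0<x_{i+1}-x_i\leqslant e$, then $\RInd(\kappa)=\RInd(\kappa')[-1]$, where $\kappa'$ is obtained by exchanging $x_i$ and $x_{i+1}$. Indeed, the Weyl module and the induced module which occur in rank one have dimension $x_{i+1}-x_i\leqslant e$, so they are simple and isomorphic.

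Now, let $(x_i)$ be the decreasing sequence attached to $\mu$, and replace $x_j$ by $x_j+e$. We move this entry to the left, across the entries $x_i$ with $x_j<x_i<x_j+e$. The rule above applies at each step. Either we meet an equal entry, and $\RInd(\mu+e\epsilon_j)=0$. Or we reach after $s$ steps the sequence of a partition $\nu$, and $\RInd(\mu+e\epsilon_j)=\nabla(\nu)[-s]$. In the latter case $\nu/\mu$ is a rim $e$-hook of leg length $s$. This proves the first claim. The second one follows by duality.
\end{proof}

We can now prove the purity property mentioned in the introduction. Set $u=u_{(a,e)}$.

\begin{prop}\label{prop:pure}
For any simple module $L\in\bfS_{a+e}$, the complex $X=\RHom_{S_e}(C,uL)$ in $\bfD^b(\bfS_a)$ is a direct sum of shifts of simple modules.
\end{prop}

\begin{proof}
The Harish-Chandra functors between $\bfS_{a+e}$ and the category of $S_a\otimes S_e$-modules are exact and biadjoint. So, for $M\in\bfS_a$, we have natural isomorphisms
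\begin{equation}\label{eq:adj}
\begin{aligned}
\RHom_{S_{a+e}}(FM,L)&=\RHom_{S_a}(M,X),\\
\RHom_{S_{a+e}}(L,FM)&=\RHom_{S_a}(C^*\otimes^L_{S_e}uL,M).
\end{aligned}
\end{equation}
By Lemma \ref{lem:CY} we have $C^*\otimes^L_{S_e}uL=X[2e-2]$. Hence
$$\begin{aligned}
\Hom(\Delta(\mu),X[i])&=\Ext^i_{S_{a+e}}(F\Delta(\mu),L),\\
\Hom(X,\nabla(\mu)[i])&=\Ext^{i+2e-2}_{S_{a+e}}(L,F\nabla(\mu)).
\end{aligned}$$
Write $L=L(\lambda)$. By Lemmas \ref{lem:schur}(b) and \ref{lem:ribbon}, both spaces vanish unless $i\equiv\varepsilon(\mu)-\varepsilon(\lambda)$. So $X[\varepsilon(\lambda)]$ is even, and Lemma \ref{lem:even} applies.
\end{proof}

\begin{cor}\label{cor:pure}
Let $M\in\bfS_a$, and let $L\in\bfS_{a+e}$ be simple.

(a) The module $\Hom_{G_e}(C,uL)$ is semisimple.

(b) We have $\rad(FM)=F(\rad M)$.

(c) If $M$ is linear over $S_a$, then $FM$ is linear over $S_{a+e}$.
\end{cor}

\begin{proof}
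The module in (a) is $H^0(X)$. Since $F(M/\rad M)$ is semisimple, we have $\rad(FM)\subset F(\rad M)$. Conversely, a morphism $FM\to L$ is adjoint to a morphism $M\to H^0(X)$, which kills $\rad M$ by (a). So it kills $F(\rad M)$, proving (b). By \eqref{eq:adj} and Proposition \ref{prop:pure}, the functor $\Ext^i(F(\bullet),L)$ is a direct sum of functors $\Ext^{i'}(\bullet,L')$ with $L'$ simple. Together with (b), this implies (c).
\end{proof}

\subsection{The ideal $J$}
For $M\in\bfB_a$ with $a\geqslant e$, set $u=u_{(a-e,e)}$ and let $z$ act on $uM$ through the factor $G_e$. Let $I(M)\subset M$ be the submodule generated by $zuM$. If $a<e$ we set $I(M)=0$.

By Section \ref{sec:schur}(a),(b), each $L(\lambda)$ is a quotient of $\Theta_{|\lambda^\circ|}\times C^{\times d}$, where $d$ is the depth of $\lambda$. So each projective indecomposable module in $\bfB_a$ is a direct summand of one of the projective modules
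\begin{equation}\label{eq:Pi}
\Pi=\Theta_{a-de}\times P_1^{\times d}.
\end{equation}

\begin{lemma}\label{lem:leibniz}
Let $M\in\bfB_a$ and $N\in\bfB_b$, with $a+b\leqslant n$.

(a) We have $JM=I(M)$.

(b) We have $J^i(M\times N)=\sum_{i'+i''=i}J^{i'}M\times J^{i''}N$.
\end{lemma}

\begin{proof}
The functor $I$ is additive and preserves surjections. It kills $\bfS_a$, hence $I(M)\subset JM$. Next, the subspace $u_{(a,b)}\otimes(M\boxtimes uN)$ of $M\times N$ is contained in $u(M\times N)$, and $z$ acts on it through $uN$. Thus $M\times I(N)\subset I(M\times N)$. Since $\times$ is naturally commutative, we get
\begin{equation}\label{eq:I}
I(M)\times N+M\times I(N)\subset I(M\times N).
\end{equation}
We have $I(P_1)=JP_1$. So \eqref{eq:I} shows that $\Pi/I(\Pi)$ is a quotient of $\Theta_{a-de}\times\Delta_1^{\times d}$, which lies in $\bfS_a$. Hence $I(\Pi)=J\Pi$. Any module is a quotient of a sum of modules $\Pi$, so (a) follows.

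Now, the inclusion \eqref{eq:I} is an equality, because $\bar M\times\bar N$ lies in $\bfS_{a+b}$. This is (b) for $i=1$. The general case follows by induction.
\end{proof}

\begin{prop}\label{prop:ext}
Let $M,L\in\bfS_n$ with $L$ simple. Then $\Ext^1_{B_n}(M,L)$ is the sum of the images of $\Ext^1_{S_n}(M,L)$ and of $\Ext^1_{B_n}(M/\rad M,L)$.
\end{prop}

\begin{proof}
Let $\xi$ be the class of an extension $0\to L\to N\to M\to0$ in $\bfB_n$. The element $z$ kills $uL$ and $uM$. So its action on $uN$ defines a morphism of $G_{n-e}\times G_e$-modules
$$\varphi(\xi):uM\to uL.$$
The map $\varphi$ is linear. It is defined for any extension of two objects of $\bfS_n$, and it is compatible with pull-backs and push-outs. By Lemma \ref{lem:leibniz}(a), its kernel is $\Ext^1_{S_n}(M,L)$.

Since $z^2$ kills $uN$, the image of $\varphi(\xi)$ is killed by $\Ann(C)$, see \eqref{eq:ann}. So it is of the form $A\boxtimes C$, where $A$ is a submodule of $\Hom_{G_e}(C,uL)$. By Corollary \ref{cor:pure}(a) the module $A$ is semisimple. Write $\varphi(\xi)=g_0f_0$ with
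$$f_0:uM\to A\boxtimes C,\qquad g_0:A\boxtimes C\to uL.$$

Let $C'$ be a $G_e$-module whose composition factors are all equal to $C$. Since $C'$ is cuspidal, the Mackey formula for $u(A\times C')$ has at most two terms. One is $A\boxtimes C'$. On the other one, the group $G_e$ acts through its action on $uA$, so $z$ acts by zero. Let $\iota$, $\pi$ be the inclusion of the first term and the projection onto it, for $C'=C$. By the two adjunctions, there are morphisms $f:M\to A\times C$ and $g:A\times C\to L$ such that $\pi\circ u(f)=f_0$ and $u(g)\circ\iota=g_0$.

Now, take $C'=zP_1/z^3P_1$. As $m\geqslant2$, it is an extension of $C$ by $C$, and we may identify the two factors by means of $z$. Let $\eta$ be the class of the self-extension $A\times C'$ of $A\times C$. By the above we have $\varphi(\eta)=\iota\pi$. Hence the class $\xi'=g_*f^*\eta$ satisfies
$$\varphi(\xi')=u(g)\,\iota\,\pi\,u(f)=\varphi(\xi).$$
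So $\xi-\xi'$ lies in $\Ext^1_{S_n}(M,L)$. Finally, the module $A\times C$ is semisimple, hence $f$ factors through $M/\rad M$. Thus $\xi'$ comes from $\Ext^1_{B_n}(M/\rad M,L)$.
\end{proof}

\begin{cor}\label{cor:ext}
A linear $S_n$-module is $1$-linear as a $B_n$-module.
\end{cor}

\begin{proof}
Let $M$ be linear over $S_n$, and apply Proposition \ref{prop:ext} to $\rad^jM$. The classes of both kinds restrict to zero on $\rad^{j+1}M$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{The layers of the $J$-adic filtration}
For a partition $\rho$ of $r$ with $re\leqslant n$, let $F_\rho:\bfS_{n-re}\to\bfS_n$ be the functor $M\mapsto M\times L(e\rho)$. It is a direct summand of $F^r$. Its left adjoint is
$$Q_\rho(N)=L(e\rho)^*\otimes_{G_{re}}u_{(n-re,re)}N.$$
Since $F_\rho$ is exact, the functor $Q_\rho$ takes projectives to projectives. By \eqref{eq:steinberg} we have
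\begin{equation}\label{eq:Q}
Q_\rho\bar P(\lambda)=\bigoplus_\alpha\bar P(\lambda^\circ+e\alpha)^{\oplus N^{\lambda^\bullet}_{\alpha\rho}}.
\end{equation}

\begin{prop}\label{prop:layers}
For any projective module $P\in\bfB_n$ there is an isomorphism of graded modules
$$\bigoplus_i\gr^iP\simeq\bigoplus_{\rho,\sigma}K_{\rho\sigma}\otimes F_\sigma Q_\rho(\bar P),$$
where the right hand side is graded by the spaces $K_{\rho\sigma}$.
\end{prop}

\begin{proof}
First, we construct a natural map from the right hand side to the left hand side. Fix $r\geqslant0$ and set $\gamma=(n-re,e^r)$. Let $z_j\in\kk G_\gamma$ be the element $z$ in the $j$-th factor $G_e$. Let $D(P)$ be the largest quotient of $u_\gamma\bar P$ which is killed by $\Ann(C)$ in each of these $r$ factors. Put
$$Y_r(P)=\kk G_nu_\gamma\otimes_{G_\gamma}D(P).$$

For $\bfa\in\{1,\dots,m\}^r$ we set $z^\bfa=z_1^{a_1}\cdots z_r^{a_r}$ and $|\bfa|=\sum_ja_j$. Each $z_j$ kills $u_\gamma N$ for $N\in\bfS_n$, so it maps $u_\gamma J^iP$ into $u_\gamma J^{i+1}P$. Hence $z^\bfa$ defines a morphism of $G_\gamma$-modules $u_\gamma\bar P\to u_\gamma\gr^{|\bfa|}P$. By \eqref{eq:ann} it factors through $D(P)$. So we get a morphism of $G_n$-modules
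$$\psi_\bfa:Y_r(P)\to\gr^{|\bfa|}P,\qquad b\otimes y\mapsto bz^\bfa y.$$

For $1\leqslant j<r$, let $s_j$ be the permutation matrix which exchanges the $j$-th and the $(j+1)$-th factors $G_e$. Set $t_j=u_\gamma s_ju_\gamma$. It is invertible by Section \ref{sec:HC}, and we have $t_jg=(s_jgs_j)\,t_j$ for $g\in G_\gamma$. Thus the formula
$$\theta_j(b\otimes y)=bt_j^{-1}\otimes t_jy$$
defines an automorphism of $Y_r(P)$, and we have
\begin{equation}\label{eq:equiv}
\psi_\bfa\circ\theta_j=\psi_{s_j\bfa}.
\end{equation}
The following claim is proved below.

\begin{claim}\label{claim}
The automorphisms $\theta_j$ define an action of $\frakS_r$ on $Y_r(P)$, and we have
$$Y_r(P)\simeq\bigoplus_{|\rho|=|\sigma|=r}F_\sigma Q_\rho(\bar P)\otimes\Sp^\rho\otimes\Sp^\sigma$$
as a $G_n\times\frakS_r$-module.
\end{claim}

We label the monomial basis of $W^{\otimes r}$ by the tuples $\bfa$. By \eqref{eq:equiv}, the maps $\psi_\bfa$ give a morphism of graded modules, natural in $P$,
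$$\psi:\bigoplus_{\rho,\sigma}K_{\rho\sigma}\otimes F_\sigma Q_\rho(\bar P)=\bigoplus_r\bigl(W^{\otimes r}\otimes Y_r(P)\bigr)_{\frakS_r}\to\bigoplus_i\gr^iP.$$

Next, we prove that $\psi$ is surjective. We may assume that $P$ is the module $\Pi$ in \eqref{eq:Pi}. By Lemma \ref{lem:leibniz}(b), the module $J^i\Pi$ is the sum of the submodules
$$\Theta_{n-de}\times z^{i_1}P_1\times\dots\times z^{i_d}P_1,\qquad i_1+\dots+i_d=i,\quad 0\leqslant i_j\leqslant m.$$
The image of $\psi$ is stable under the automorphisms of $\Pi$, and $\times$ is naturally commutative. So we may assume that $(i_1,\dots,i_d)=(0,\dots,0,\bfa)$ with $\bfa\in\{1,\dots,m\}^r$. Then the submodule above is generated by elements of $z^\bfa u_\gamma\Pi$. Hence its image in $\gr^i\Pi$ lies in the image of $\psi_\bfa$.

Finally, we check that both sides have the same class in the Grothendieck group. For a tuple of partitions $\underline\alpha=(\alpha^1,\dots,\alpha^m)$, let $N^\rho_{\underline\alpha}$ be the coefficient of $s_\rho$ in $s_{\alpha^1}\cdots s_{\alpha^m}$. Brauer reciprocity and Section \ref{sec:schur}(c) give
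$$[P]=\sum_{\underline\alpha,\nu,\rho,\sigma}N^\rho_{\underline\alpha}N^\sigma_{\underline\alpha}\,\dim\Hom(P,F_\rho\Delta(\nu))\,[F_\sigma\Delta(\nu)].$$
We have $\Hom(P,F_\rho\Delta(\nu))=\Hom(Q_\rho\bar P,\Delta(\nu))$. Further, for any projective $P'$ in $\bfS_a$, BGG reciprocity gives $[P']=\sum_\nu\dim\Hom(P',\Delta(\nu))[\Delta(\nu)]$. Hence
$$[P]=\sum_{\rho,\sigma}\Bigl(\sum_{\underline\alpha}N^\rho_{\underline\alpha}N^\sigma_{\underline\alpha}\Bigr)[F_\sigma Q_\rho\bar P].$$
The $\frakS_r$-module $W^{\otimes r}$ is the sum of the permutation modules attached to the compositions of $r$ with $m$ parts, zero parts being allowed. So the inner sum is $\dim K_{\rho\sigma}$. We conclude that $\psi$ is invertible.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
Set $H=G_{re}$, $H_0=G_e^r$, $u'=u_{(e^r)}$ and $C_0=C^{\boxtimes r}$. Consider the left and right $H$-modules
$$X=C^{\times r}=\kk Hu'\otimes_{H_0}C_0,\qquad X'=C_0^*\otimes_{H_0}u'\kk H.$$
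By transitivity of the Harish-Chandra functors, the module $Y_r(P)$ is induced from the $G_{n-re}\times H$-module
$$X\otimes_\kk X'\otimes_Hu_{(n-re,re)}\bar P.$$
We write again $t_j$ for $u's_ju'\in\kk H$. Let $p_j$ exchange the $j$-th and the $(j+1)$-th factors of $C_0$. Then $\theta_j$ is induced by $T_j\otimes T'_j$, where
$$T_j(b\otimes x)=bt_j^{-1}\otimes p_jx,\qquad T_j'(x^*\otimes b')=x^*p_j\otimes t_jb'.$$

Let $\pr:u'\kk Hu'\to\kk H_0$ be the projection attached to the trivial double coset. The perfect pairing $\langle x^*\otimes b',b\otimes x\rangle=x^*(\pr(b'b)x)$ identifies $X'$ with $X^*$. Let $\tau$ be the standard symmetrizing form on $\kk H$. For $h\in u'\kk Hu'$, the element $\pr(h)$ is determined by the scalars $\tau(gh)$ with $g\in H_0$. Since $\tau(gt_jht_j^{-1})=\tau(s_jgs_jh)$, we have $\pr(t_jht_j^{-1})=s_j\pr(h)s_j$. Thus $T_j\otimes T_j'$ preserves the pairing. In other words, it is the conjugation by $T_j$ on $X\otimes X'=\End_\kk(X)$.

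The algebra $\End_H(X)$ is the Hecke algebra of $\frakS_r$ with parameter $q^e=1$, and its Coxeter generators are the $T_j$ rescaled by a common scalar, see \cite{DJ}, \cite[sec.~2.5]{BDK}. Hence the $\theta_j$ define an action of $\frakS_r$. By \eqref{eq:steinberg} we have $X=\bigoplus_\rho L(e\rho)\otimes M_\rho$, where the $M_\rho$ are the simple $\kk\frakS_r$-modules. The labelling $\rho\mapsto M_\rho$ takes the functor $\bullet\times C$ to the induction from $\frakS_r$ to $\frakS_{r+1}$. So it is an automorphism of Young's lattice in ranks $\leqslant n/e$. A partition of size at least $3$ is determined by the partitions it covers, hence this automorphism is the identity or the conjugation. In both cases $M_\sigma\otimes M_\rho^*\simeq\Sp^\rho\otimes\Sp^\sigma$. Therefore
$$\End_\kk(X)\simeq\bigoplus_{\rho,\sigma}L(e\sigma)\otimes L(e\rho)^*\otimes\Sp^\rho\otimes\Sp^\sigma,$$
which implies the claim.
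\end{proof}

\subsection{The radical series}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P'$ be a projective $S_{n-re}$-module and let $\sigma$ be a partition of $r$. By Lemma \ref{lem:schur}(a) and Corollary \ref{cor:pure}, the $S_n$-module $F_\sigma P'$ is linear and $\ch(F_\sigma P')=F_\sigma\ch(P')$. So, by Proposition \ref{prop:layers} and Corollary \ref{cor:ext}, each $\gr^iP(\lambda)$ is a $1$-linear $B_n$-module. Corollary \ref{cor:strict} then yields
\begin{equation}\label{eq:main}
\ch P(\lambda)=\sum_{\rho,\sigma}k_{\rho\sigma}(v)\,F_\sigma\ch\bigl(Q_\rho\bar P(\lambda)\bigr).
\end{equation}
Part (a) follows from \eqref{eq:main}, \eqref{eq:Q}, \eqref{eq:steinberg} and Lemma \ref{lem:schur}(a).

Now, we prove (b). All terms in (a) have nonnegative coefficients. In a nonzero term we have $r=|\rho|\leqslant d$, and the partition $\lambda^\circ+e\alpha$ has weight $w-r$. The degree of $k_{\rho\sigma}(v)$ is at most $mr$. By Lemma \ref{lem:schur}(c), the term has degree at most $mr+2(w-r)$. Since $m\geqslant2$, this is at most $md+2(w-d)$. Conversely, take $\mu=\lambda$, $\rho=\sigma=\lambda^\bullet$ and $\alpha=\beta=\emptyset$. The polynomial $k_{\rho\rho}(v)$ has degree $md$, because $\Sp^\rho\otimes\Sp^\rho$ contains the trivial module. The polynomial $c_{\lambda^\circ\lambda^\circ}(v)$ has degree $2(w-d)$. So the bound is attained.

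Finally, we have $d\leqslant w$, with equality if $\lambda^\circ$ is the core of the block. Hence (c) follows from (b).
\end{proof}

\section{Applications}
\label{sec:appl}

\subsection{Rigidity}
A module is \emph{rigid} if its radical and socle series coincide.

\begin{cor}
Assume that $\ell$ is large. Let $\lambda$ be a partition of $n$ of weight $w$, and assume that $m>2w+2$. Then $P(\lambda)$ is rigid if and only if $\lambda$ is $e$-restricted.
\end{cor}

The condition on $m$ holds as soon as $\ell>(n+1)^2$.

\begin{proof}
If $\lambda$ is $e$-restricted, then $P(\lambda)=\bar P(\lambda)$ is a graded module over a Koszul algebra with a simple top and a simple socle. So it is rigid by \cite[prop.~2.4.1]{BGS}.

Assume that the depth $d$ of $\lambda$ is positive. Since $\bar P(\lambda)$ embeds in a sum of copies of $\Theta_n$, it has a composition factor $L(\mu)$ with $\mu$ $e$-restricted. For such a $\mu$, the right hand side in Theorem \ref{thm:main}(a) is $c_{\lambda\mu}(v)$. So $L(\mu)$ occurs only in layers $j\leqslant2w$. The module $P(\lambda)$ is self-dual. If it were rigid, then $L(\mu)$ would also occur in the layer $md+2(w-d)-j$. This is absurd, because $md+2(w-d)-j\geqslant(m-2)d>2w$.
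\end{proof}

\subsection{Arbitrary blocks}\label{sec:blocks}
Now, let $\ell\geqslant\ell_0(n)$ be any prime which does not divide $q$. We may assume that $\ell_0(n)>n$ and that $\ell_0$ is increasing.

If $e>n$, then $B_n$ is semisimple. If $e=1$, then $B_n$ is Morita equivalent to the wreath product of $\kk[x]/(x^{m+1})$ with $\frakS_n$, see \cite{Pu}. In this case the radical layers of $P(\lambda)$ are the homogeneous components of $\Sp^\lambda\otimes(\kk\oplus W)^{\otimes n}$. In both cases Theorem \ref{thm:main} remains true, with $c_{\lambda\mu}(v)=\delta_{\lambda\mu}$.

By \cite{BR}, any block of $\kk GL_n(q)$ is Morita equivalent to a tensor product of unipotent blocks of groups $GL_{n_i}(q^{f_i})$ with $\sum_in_if_i=n$. Let $w_i$ be the weights of these blocks, and let $m_i$ be the integer $m$ attached to $q^{f_i}$. The polynomial $\ch$ is multiplicative for outer tensor products. So we get the following.

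\begin{cor}
For $\ell\geqslant\ell_0(n)$, the radical series of any projective indecomposable $\kk GL_n(q)$-module is given by a product of the polynomials in Theorem \ref{thm:main}(a). The block above has Loewy length $1+\sum_im_iw_i$.
\qed
\end{cor}

\begin{rk}
Let $n=4$ and $e=2$. We have $\bar P(4)=\Delta(4)$, $\bar P(2)=\Delta(2)$ and
$$\ch\Delta(4)=[L(4)]+v[L(3,1)]+v^2[L(1^4)],\qquad\ch\Delta(2)=[L(2)]+v[L(1^2)].$$
Write $s_\kappa$ for $s_\kappa(v,\dots,v^m)$. Then \eqref{eq:main} gives
$$\begin{aligned}
\ch P(4)={}&(1+s_{1}+s_{2})[L(4)]+(s_{1}+s_{1,1})[L(2,2)]\\
&+v(1+s_{1})[L(3,1)]+v^2[L(1^4)].
\end{aligned}$$
This module is the unipotent part of the Gelfand-Graev module. Its Loewy length is $2m+1$, while the projective cover of the trivial module, which lies in the same block, has Loewy length $5$.
\end{rk}

\end{document}
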